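\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\pitemp}{\pi_1^{\rm temp}}
\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\crk}{crk}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiABC}[thmABC]{Definition}
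\numberwithin{equation}{subsection}

\title{Infinite generation of tempered fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}
\noindent\small {\bf Abstract} --- We prove that Andr\'e's tempered fundamental group of a hyperbolic curve is not topologically finitely generated, both over an algebraically closed non-archimedean field of mixed characteristic and over a finite extension of $\bQ_p$. It is not even generated by finitely many elements together with finitely many compact subgroups. Finite quotients cannot detect this: we exhibit discrete virtually free quotients of unbounded rank whose profinite completions have bounded rank. The proof combines the geometry of wild $p$-power torsors near the zeros of their Hodge--Tate differentials with a version of Grushko's inequality for groups acting on trees with finite edge stabilisers.
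\end{quotation}

{\small\tableofcontents}

\section{Introduction}

The fundamental group of a complex algebraic variety is finitely generated. Over a $p$-adic field there are several groups which can play its role, and one would like to know which of them share this property. Achinger, H\"ubner, Lara, and Stix extended logarithmic geometry to arbitrary valuation rings \cite{AHLS24} in order to show that the tame fundamental group of a qcqs rigid space over an algebraically closed or a local field is topologically finitely generated \cite{AHLS26}. Their method rests on the fact that a single semistable log model accounts for all tame covers of its generic fibre. No single model does this for wild covers. On an algebraic variety, the Riemann existence theorem still controls the finite covers, but it says nothing about infinite ones such as the uniformisations of Tate and Mumford.

The group which takes these into account is Andr\'e's {\bf tempered fundamental group} \cite{And03a,And03b}. Let $X$ be a smooth connected variety over a non-archimedean field of mixed characteristic $(0,p)$. For a connected finite \'etale Galois cover $Z\to X$, let $\widetilde Z$ be the universal topological covering of the Berkovich space of $Z$, and set $\Delta_Z=\Aut(\widetilde Z/X)$. Then
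\[
 1\la \pi_1^{\rm top}(Z)\la \Delta_Z\la \Gal(Z/X)\la 1
 \qquad\text{is exact, and}\qquad
 \pitemp(X)=\varprojlim_Z\Delta_Z .
\]
This group replaces the transcendental fundamental group in $p$-adic Grothendieck--Teichm\"uller theory and in anabelian geometry \cite{And03b,Moc06,Lep10}. Over $\bC_p$ or a finite extension of $\bQ_p$, each discrete group $\Delta_Z$ is finitely generated, and the profinite completion of $\pitemp(X)$ is the \'etale fundamental group, which is topologically finitely generated \cite[\S4.4]{And03b}. For a curve over $\bC_p$, the prime-to-$p$ variant of $\pitemp(X)$ is topologically finitely generated too, because it is described by a finite graph of groups attached to the stable reduction \cite{Moc06,Lep10}. To our knowledge, the question for $\pitemp(X)$ itself had not been decided for any hyperbolic curve. We answer it for all curves.

\begin{thmABC}[see \S\ref{ss:end}]\label{thm:A}
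Let $K$ be an algebraically closed non-archimedean field of mixed characteristic, or a finite extension of $\bQ_p$.
\begin{enumerate}[(a)]
\item For a smooth geometrically connected curve $X$ over $K$, the group $\pitemp(X)$ is topologically finitely generated if and only if $X$ is not hyperbolic.
\item Let $X$ be a smooth connected variety over $K$ such that some finite \'etale cover of $X$ has a dominant morphism to a hyperbolic curve. Then finitely many elements and finitely many compact subgroups never generate a dense subgroup of $\pitemp(X)$.
\end{enumerate}
\end{thmABC}

For example, $\pitemp(\bP^1_{\bC_p}\setminus\{0,1,\infty\})$ is not a completion of the free group on two generators, nor of any finitely generated group, and no finite set of local monodromy groups generates it topologically. Part (b) applies to a basis of Zariski open subsets of every smooth variety of positive dimension. It also holds for de Jong's fundamental group \cite{dJ95}, since the proof only uses the quotients $\Delta_Z$. We measure their size as follows.

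\begin{defiABC}\label{def:crk}
The {\bf coarse rank} $\crk(\Gamma)$ of a discrete group $\Gamma$ is the least number of subgroups, each of them cyclic or finite, which generate $\Gamma$. It is at most the minimal number of generators of $\Gamma$. For a smooth connected variety $X$ we set $\crk(X)=\sup_Z\crk(\Delta_Z)$.
\end{defiABC}

Over an algebraically closed field, metabelian covers already give unbounded coarse rank.

\begin{thmABC}[see \S\ref{ss:geom}]\label{thm:C}
Let $X$ be a smooth proper connected curve of genus $g\geq2$ over an algebraically closed non-archimedean field of mixed characteristic $(0,p)$, and let $\ell\neq p$ be a prime. Let $Y_n\to X$ be the maximal abelian \'etale cover of exponent $p^n$, and let $Z_n\to Y_n$ be the maximal abelian \'etale cover of exponent $\ell$. Then there is an $\varepsilon>0$ such that
\[
 \crk(\Delta_{Z_n})\ \geq\ \varepsilon\, p^{n/2}/n^2\qquad\text{for all }n\geq1 .
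\]
\end{thmABC}

The groups $\Delta_{Z_n}$ are virtually free, and each of their finite quotients is generated by $2g$ elements. A lower bound for their rank therefore has to use their actions on trees. The tool for this is the following inequality, which for trivial $H$ reduces to Grushko's bound on the number of free factors.

\begin{thmABC}[Theorem~\ref{thm:grushko} and Lemma~\ref{lem:weight}]\label{thm:D}
Let a group $\Gamma$ act on a tree without inversions. Let $\rho\colon\Gamma\to H$ be a homomorphism to a group of order $p^k$ and nilpotency class at most $c$, and suppose that $\ker(\rho)$ acts freely on the edges. Then the vertices with non-trivial stabiliser in $\ker(\rho)$ form at most $(k+1)^{2c}\crk(\Gamma)$ orbits under $\Gamma$.
\end{thmABC}

The accessibility theorems of Linnell \cite{Lin83} and Weidmann \cite{Wei12} give such bounds with a factor proportional to the order of the edge stabilisers, which is too large for our purpose. Like Dunwoody \cite{Dun98} and Weidmann, we follow a numerical invariant along a sequence of Stallings folds \cite{Sta83}. The new point is that the invariant can be taken of size polynomial in $\log|H|$.

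On the geometric side, we build on the work on resolution of nonsingularities begun by Tamagawa \cite{Tam04}. Lepage \cite{Lep13} found that a $\bZ_p(1)$-torsor produces components of positive genus near suitable zeros of its Hodge--Tate differential. We move such a zero in a $p$-adic family. This gives about $p^{n/2}$ disjoint discs in $X$ over each of which $Y_n$ has positive genus, whereas $\Gal(Y_n/X)$ has length only $2gn$, and Theorem~\ref{thm:C} follows from Theorem~\ref{thm:D}. Over a local field the discs have to be rational. We arrange this by means of ordinary Prym varieties and topological covers, an idea taken from Mochizuki and Tsujimura \cite{MT24}.

We do not decide whether the \'etale fundamental group of a non-algebraic smooth proper rigid space is finitely generated, as is expected in \cite{AHLS26}. Theorem~\ref{thm:A} shows that one cannot prove this by way of the tempered group. We also leave aside base fields of characteristic $p$.

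\subsection{Notation and conventions}

\begin{itemize}
\item $K$ is a complete non-archimedean field of mixed characteristic $(0,p)$, which is either algebraically closed or finite over $\bQ_p$. Its valuation ring is $K^+$, and $C$ is its completed algebraic closure. We fix a prime $\ell\neq p$.
\item A variety and its Berkovich space are denoted by the same letter. Smooth varieties are locally contractible \cite{Ber99} and so have universal topological coverings.
\item For a map $Y\to X$ and $U\subseteq X$, the preimage of $U$ is written $Y|_U$.
\item We apply $\exp$ only to functions $F$ with $|F|\leq|p|^2$, and $\log$ only to functions $f$ with $|f-1|\leq|p|^2$. There they are mutually inverse isometries, also for $p=2$.
\item If $\Gamma$ acts on a set, $\Gamma_v$ is the stabiliser of an element $v$.
\end{itemize}

\section{Groups acting on trees}

In this section we prove Theorem~\ref{thm:D}. We first isolate the property of the finite group $H$ which is needed in the folding argument.

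\subsection{Weights on finite groups}

\begin{defi}
A {\bf weight} on a finite group $H$ is a function $u$ from the set of subgroups of $H$ to $\bZ_{\geq0}$ which is invariant under conjugation, satisfies $u(V)\leq u(E)$ for $E\subseteq V$, and satisfies
\begin{equation}\label{eq:weight}
 u(V_1)+u(V_2)\ <\ u(E)+u(\langle V_1,V_2\rangle)
 \qquad\text{whenever } E\subsetneq V_1 \text{ and } E\subsetneq V_2 .
\end{equation}
\end{defi}

If $E\subseteq V_1\cap V_2$ equals one of the $V_i$, the two sides of \eqref{eq:weight} are equal. The index $u(V)=[H:V]$ is a weight, and it is the one which appears in Linnell's inequality. Nilpotent groups have much smaller weights.

\begin{lem}\label{lem:weight}
A group $H$ of order $p^k$ and nilpotency class at most $c$ has a weight $u$ with $u(1)<(k+1)^{2c}$.
\end{lem}

\begin{proof}
We use induction on $c$. For $c=0$ take $u=0$. In general, let $Z$ be the centre of $H$, write $\overline V$ for the image of $V$ in $H/Z$, and let $\overline u$ be a weight on $H/Z$ with $\overline u(1)<(k+1)^{2c-2}$. Set
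\[
 f(x)=\frac{x(x+1)}2,\qquad x(V)=\log_p[H:V],\qquad
 u(V)=f(x(V))+(k^2+k+1)\,\overline u(\overline V).
\]
Then $u(1)<(k+1)^{2c}$, and only \eqref{eq:weight} needs an argument. Write $V=\langle V_1,V_2\rangle$, $x=x(E)$, and $x_i=x(V_i)<x$.

If both $\overline V_1$ and $\overline V_2$ differ from $\overline E$, then \eqref{eq:weight} holds because it holds for $\overline u$ and $f(x_1)+f(x_2)\leq k^2+k$.

Otherwise we may assume that $\overline V_1=\overline E$, and the terms involving $\overline u$ cancel. We have $V_1=E\cdot(V_1\cap Z)$, so that $V=V_2V_1$ as a set. Hence $|V|\leq|V_1||V_2|/|E|$, which means that $x(V)\geq x_1+x_2-x$. If $x_1+x_2\geq x$, we conclude by the identity
\[
 f(x)+f(x_1+x_2-x)-f(x_1)-f(x_2)=(x-x_1)(x-x_2)>0 .
\]
If $x_1+x_2<x$, then already $f(x_1)+f(x_2)\leq f(x_1+x_2)<f(x)$.
\end{proof}

\subsection{A Grushko inequality with finite edge stabilisers}

\begin{thm}\label{thm:grushko}
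Let $\Gamma$ act on a tree $T$ without inversions. Let $\rho\colon\Gamma\to H$ be a homomorphism to a finite group with a weight $u$, and suppose that $N=\ker(\rho)$ acts freely on the edges of $T$. Let $M$ be the number of $\Gamma$-orbits of vertices $v$ with $N_v\neq1$. Then
\[
 M\ \leq\ (u(1)+1)\cdot\crk(\Gamma).
\]
\end{thm}

\begin{proof}
We may assume that $r=\crk(\Gamma)$ is finite and that $T$ has an edge. Fix an invariant orientation of $T$.

\medskip
\noindent\emph{Step 1: A function on the subgroups of $\Gamma$.}
For $V\subseteq\Gamma$ let $\delta(V)=1$ if $V\cap N=1$, and $\delta(V)=0$ otherwise. Set $w(V)=u(\rho(V))+\delta(V)$. This function is non-negative, invariant under conjugation, and does not increase when $V$ grows. We claim that
\begin{equation}\label{eq:super}
 w(V_1)+w(V_2)\ \leq\ w(E)+w(\langle V_1,V_2\rangle)\qquad\text{for all }E\subseteq V_1\cap V_2 .
\end{equation}
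The analogous inequality holds for $u\circ\rho$. It also holds for $\delta$, except when $\delta(V_1)=\delta(V_2)=1$ and $\delta(\langle V_1,V_2\rangle)=0$, and then it fails by one. In that case neither $V_i$ equals $E$, and $\rho$ is injective on both. Thus $\rho(E)\subsetneq\rho(V_i)$ for $i=1,2$, and the strict inequality \eqref{eq:weight} makes up the difference.

\medskip
\noindent\emph{Step 2: Graphs over $T$.}
By a \emph{graph over $T$} we mean a non-empty connected $\Gamma$-graph $\cG$ with finitely many orbits, together with an equivariant map $\cG\to T$ taking edges to edges. It inherits an invariant orientation. Its edge stabilisers meet $N$ trivially and so embed into $H$. We set
\[
 \Phi(\cG)=\sum_e w(\Gamma_e)-\sum_v w(\Gamma_v),
\]
where $e$ and $v$ run through representatives of the orbits of edges and of vertices of $\cG$.

There is a graph over $T$ with $\Phi\leq(r-1)w(1)$. To construct it, start with the vertex set $\Gamma$, mapped to $T$ by $\gamma\mapsto\gamma v_0$ for some vertex $v_0$, and choose $r$ generating subgroups as in Definition~\ref{def:crk}. For each infinite cyclic one, say $\langle g\rangle$, choose an edge path of positive length in $T$ from $v_0$ to $gv_0$, and join each $\gamma$ to $\gamma g$ by a new copy of its translate by $\gamma$. Each finite one, say $F$, fixes a vertex $v_F$ of $T$. We add the vertices $\Gamma/F$, mapped by $\gamma F\mapsto\gamma v_F$, and join $\gamma$ to $\gamma F$ in the same manner. The resulting graph is connected. The first orbit of vertices contributes $-w(1)$ to $\Phi$, and each of the $r$ subgroups contributes at most $w(1)$.

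\medskip
\noindent\emph{Step 3: Folding does not increase $\Phi$.}
Suppose that two distinct edges $e,e'$ of $\cG$ have a common vertex and the same image in $T$. Let $v,v'$ be their other endpoints. Identifying $\gamma e$ with $\gamma e'$ and $\gamma v$ with $\gamma v'$ for all $\gamma\in\Gamma$ yields a new graph $\cG'$ over $T$. Let $E\subseteq V$ and $E'\subseteq V'$ be the stabilisers of $e,v$ and of $e',v'$. There are three cases.

If $e'=ge$ for some $g\in\Gamma$, then $v'=gv$ because of the orientation. The stabilisers $E$ and $V$ are replaced by $E^+=\langle E,g\rangle$ and $\langle V,E^+\rangle$. By \eqref{eq:super},
\[
 \Phi(\cG')-\Phi(\cG)=w(E^+)-w(E)-w(\langle V,E^+\rangle)+w(V)\leq0 .
\]

In the other two cases, the orbits of $e$ and $e'$ are distinct and merge into one orbit with stabiliser $E^+=\langle E,E'\rangle$. If $v'=hv$ for some $h\in\Gamma$, then
\[
 \Phi(\cG')-\Phi(\cG)=\big(w(E^+)-w(E')\big)+\big(w(V)-w(E)\big)-w(\langle V,h\rangle)\leq0 .
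\]
If the orbits of $v$ and $v'$ are distinct, they merge into one with stabiliser $\langle V,V'\rangle$. We add the following three instances of \eqref{eq:super}:
\begin{align*}
 w(V)+w(E^+)&\leq w(E)+w(\langle V,E^+\rangle),\\
 w(V')+w(E^+)&\leq w(E')+w(\langle V',E^+\rangle),\\
 w(\langle V,E^+\rangle)+w(\langle V',E^+\rangle)&\leq w(E^+)+w(\langle V,V'\rangle).
\end{align*}
The sum is $w(V)+w(V')+w(E^+)\leq w(E)+w(E')+w(\langle V,V'\rangle)$, which says that $\Phi(\cG')\leq\Phi(\cG)$.

\medskip
\noindent\emph{Step 4: Conclusion.}
Each fold decreases the positive integer $\sum_e|H|/|\Gamma_e|$, so after finitely many folds the map to $T$ is locally injective. A locally injective map from a connected graph to a tree is injective. We thus obtain an invariant subtree $T'\subseteq T$ with finite quotient and $\Phi(T')\leq(r-1)w(1)$. It contains every vertex $v$ with $N_v\neq1$, for $N_v$ fixes the shortest path from $v$ to $T'$ but fixes no edge.

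Choose a rooted spanning tree of $\Gamma\backslash T'$. To each orbit of vertices $v$ other than the root assign the orbit of edges $e$ leading towards the root. Since $\delta(\Gamma_e)=1$, we have $w(\Gamma_e)-w(\Gamma_v)\geq1-\delta(\Gamma_v)$. For the root $v$ we have $w(1)-w(\Gamma_v)\geq1-\delta(\Gamma_v)$. The remaining edges contribute non-negative terms to $\Phi(T')$. Summing up,
\[
 M\ \leq\ \Phi(T')+w(1)\ \leq\ r\,w(1)\ =\ r\,(u(1)+1).\qedhere
\]
\end{proof}

\section{Tempered coverings of large rank}

We now turn Theorem~\ref{thm:grushko} into a geometric criterion for $\crk(X)$ to be large. We will use the following remark. Let $Z\to X$ be a connected finite \'etale Galois cover, and let $\Omega\to Z$ be a connected topological covering which is Galois over $X$. Then $\Aut(\Omega/X)$ is a quotient of $\Delta_Z$, and so its coarse rank is at most $\crk(\Delta_Z)$.

\subsection{Permanence properties of the coarse rank}

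\begin{lem}\label{lem:permanence}
Let $X$ be a smooth connected variety over $K$.
\begin{enumerate}[(a)]
\item If $X'\to X$ is a connected finite \'etale cover of degree $d$, then $\crk(X')\leq2d\crk(X)$.
\item If $X\to S$ is a dominant morphism to a smooth connected curve with $\crk(S)=\infty$, then $\crk(X)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every group $\Delta_{Z'}$ for $X'$ is a quotient of a subgroup of index $d$ in some $\Delta_Z$ for $X$. Suppose that $\Gamma$ is generated by cyclic or finite subgroups $F_1,\dots,F_r$. The graph with vertex set $\Gamma\sqcup\coprod_i\Gamma/F_i$ and with an edge from each $\gamma$ to each $\gamma F_i$ is connected. A subgroup of index $d$ acts on it with $dr$ orbits of edges, and with at most $dr$ orbits of vertices having non-trivial stabiliser. It is therefore generated by at most $dr$ elements and at most $dr$ stabilisers, and the latter are cyclic or finite.

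(b) Choose a smooth connected curve $S'\to X$ which is finite \'etale, say of degree $d$, over a dense open $S^\circ\subseteq S$. Let $Z\to S$ be a connected finite \'etale Galois cover. The space $\widetilde Z|_{S^\circ}$ is the complement of a discrete set of rigid points in a connected smooth curve, so it is connected. Hence $\widetilde Z\times_SS'$ has at most $d$ connected components, and so does $\widetilde Z\times_SX$. The stabiliser in $\Delta_Z$ of a component of the latter has index at most $d$. By the remark above, its coarse rank is at most $\crk(X)$. Thus $\crk(\Delta_Z)\leq\crk(X)+d$.
\end{proof}

\subsection{Active discs}

\begin{defi}\label{def:active}
Let $B$ be an open disc and let $W\to B$ be a finite \'etale cover. A $\bZ/\ell$-torsor on $W$ is {\bf interior} if it is non-trivial on every connected component of $W$, and trivial on $W|_{B\setminus B^-}$ for some closed disc $B^-\subset B$. Given a finite \'etale cover of curves $Y\to X$, an open disc $B\subseteq X$ is {\bf active} for $Y$ if $Y|_B$ carries an interior torsor.
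\end{defi}

\begin{prop}\label{prop:criterion}
Let $X$ be a smooth proper connected curve over $K$. Let $Y\to X$ be a connected finite \'etale Galois cover with group $H$, and let $u$ be a weight on $H$. Suppose that $B_1,\dots,B_M\subseteq X$ are pairwise disjoint open discs which are active for $Y$. Then there is a connected abelian \'etale cover $Z\to Y$ of exponent dividing $\ell$, Galois over $X$, such that
\[
 \crk(\Delta_Z)\ \geq\ M/(u(1)+1).
\]
\end{prop}

\begin{proof}
Choose interior torsors on the $Y|_{B_i}$, with corresponding closed discs $B_i^-$. Set $U=X\setminus\bigcup_iB_i^-$ and $A_i=U\cap B_i$. Gluing these torsors to the trivial torsor on $Y|_U$, we get a $\bZ/\ell$-torsor $\tau$ on $Y$, which is algebraic by GAGA. Let $Z\to Y$ be the smallest connected cover trivialising all $H$-conjugates of $\tau$. It is Galois over $X$. Write $G=\Gal(Z/X)$ and $N_0=\Gal(Z/Y)$.

Let $\cG$ be the finite connected bipartite graph whose vertices are the components of $Z|_U$ and of the $Z|_{B_i}$, and whose edges are the components of the $Z|_{A_i}$. The group $G$ acts on $\cG$ without inversions. All conjugates of $\tau$ are trivial on $Y|_{A_i}$, so $Z\to Y$ is split there and $N_0$ acts freely on the edges. On the other hand, no component of $Z|_{B_i}$ maps isomorphically to a component of $Y|_{B_i}$, as $\tau$ is trivial on the former and not on the latter. So the vertices lying over $B_i$ have non-trivial stabiliser in $N_0$.

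Let $T$ be the universal covering tree of $\cG$. Let $\Gamma$ be the group of pairs consisting of an element of $G$ and a lift of its action on $\cG$ to $T$. For each vertex of $T$ take a copy of the corresponding open subset of $Z$, and glue these copies along the edges of $T$. The result is a connected topological covering of $Z$, which is Galois over $X$ with group $\Gamma$. Hence $\crk(\Gamma)\leq\crk(\Delta_Z)$.

The stabiliser in $\Gamma$ of a vertex or an edge of $T$ maps isomorphically onto the stabiliser in $G$ of its image in $\cG$. Therefore the kernel of $\Gamma\to H$ acts freely on the edges of $T$, and has non-trivial stabilisers at the vertices lying over the $B_i$. These vertices form at least $M$ orbits, and Theorem~\ref{thm:grushko} applies.
\end{proof}

\section{Wild torsors near critical points}

The aim of this section is to find many active discs. The covers we use are pulled back from multiplication by $p^n$ on an abelian variety.

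\subsection{Hodge--Tate differentials}

Let $A$ be an abelian variety over $K$, and set $L(A)=\Hom(T_pA,\bZ_p(1))$. For $\chi\in L(A)$, let $\chi_n\in H^1(A_C,\mu_{p^n})$ be the pushout of the torsor $[p^n]\colon A_C\to A_C$ along $\chi$. We need the following local description of the Hodge--Tate map (compare \cite{Tat67,Col84,Lep13}). We include a proof which works for every $C$.

\begin{lem}\label{lem:HT}
There is a Galois-equivariant $\bZ_p$-linear map $L(A)\to H^0(A_C,\Omega^1)$, $\chi\mapsto\omega_\chi$, with the following properties.
\begin{enumerate}[(a)]
\item Every point of $A(C)$ has a polydisc neighbourhood on which each $\omega_\chi$ has a primitive $F_\chi$ such that $|F_\chi|\leq|p|^2$ and $\chi_n$ is the Kummer class of $\exp(F_\chi)$ for all $n$.
\item The forms $\omega_\chi$ span $H^0(A_C,\Omega^1)$ over $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithm identifies an open subgroup of $A_C$ with a closed polydisc $\bB\subseteq\Lie A_C$. Line bundles on $\bB$ are trivial, so $\chi_n|_\bB$ is the Kummer class of a unit $f_n$ with $f_n(0)=1$. We have $f_{n+1}=f_ng_n^{p^n}$ for units $g_n$ with $g_n(0)=1$. Any unit $g$ on $\bB$ with $g(0)=1$ satisfies $|g-1|\leq|p|^2$ on $p^2\bB$. Hence $F_\chi=\lim\log f_n$ exists on $p^2\bB$, and $|F_\chi-\log f_n|\leq|p|^{n+2}$. It follows that $\exp(F_\chi)$ represents $\chi_n$ on $p^2\bB$.

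The germ of $F_\chi$ is determined by this property and by $F_\chi(0)=0$. Indeed, if $F(0)=0$ and $\exp(F)$ is a $p^n$-th power for all $n$ on a fixed polydisc, then the same estimate gives $|F|\leq|p|^{n+2}$ for all $n$ on a smaller one. Uniqueness shows that $\chi\mapsto F_\chi$ is linear and equivariant. The pullback of $\chi_n$ along the addition map of $A$ is the sum of its pullbacks along the two projections, so uniqueness also shows that $F_\chi$ is additive. Thus $F_\chi$ is a linear form on $\Lie A_C$, and $dF_\chi$ extends to an invariant form $\omega_\chi$. The classes $\chi_n$ are invariant under translations, and (a) follows.

If (b) fails, there is a non-zero $v\in p^2\bB$ killed by all $F_\chi$. Consider the map $\sigma_0(t)=tv$ from the closed unit disc to $A_C$. It pulls back all $\chi_n$ to zero, so it lifts to maps $\sigma_n$ with $[p^n]\circ\sigma_n=\sigma_0$ and $\sigma_n(0)=0$. The map $t\mapsto\sigma_n(p^nt)$ is defined for $|t|\leq|p|^{-n}$ and agrees with $\sigma_0$ near $0$. These maps glue to a non-constant analytic map $\bA^1_C\to A_C$. But every analytic map from the affine line to an abelian variety is constant \cite{Che94}.
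\end{proof}

\subsection{The local model}

Let $B$ be the open unit disc with coordinate $s$. For $0<|c|\leq|p|^2$ and $j\geq1$, consider the $\mu_{p^j}$-torsor
\[
 W_{c,j}\la B,\qquad y^{p^j}=\exp(cs^2).
\]
For odd $p$, the next lemma can be deduced from Lepage's Artin--Schreier computation \cite[\S2.2]{Lep13}. That computation yields a rational curve for $p=2$, so we argue differently.

\begin{lem}\label{lem:model}
Suppose that $c$ is algebraic over $K$ and that $|p|^j<|4p^2c|$. Then over some finite extension $K'$ of $K(c)$, the cover $W_{c,j}$ carries an interior torsor which remains interior over $C$.
\end{lem}

\begin{proof}
We first work over $C$. Let $W$ be a connected component of $W_{c,j}$. It is Galois over $B$, and its group is a cyclic $p$-group. The cover extends to the closed unit disc. By semistable reduction \cite[\S2]{BL85}, the preimage in $W$ of a sufficiently thin annulus $\{r<|s|<1\}$ is therefore a disjoint union of open annuli.

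There is only one such annulus. Otherwise its stabiliser would lie in the subgroup of index $p$, and we would get a connected $\bZ/p$-cover of $B$ which is split over $\{r<|s|<1\}$. This would extend to a non-trivial \'etale cover of $\bP^1_C$. We glue an open disc $B'$ to $W$ along this annulus, and obtain a smooth proper curve $\overline W=W\cup B'$ (see \cite{vdP80}).

We claim that $\overline W$ has positive genus. If not, $W$ is an open unit disc, with coordinate $w$ say. Units on $W$ have constant absolute value. In particular $|ds/dw|$ is a constant $\lambda$, and $|y^{-1}dy/dw|\leq1$. Letting $|s|$ tend to $1$ in
\[
 p^j\,\frac1y\frac{dy}{dw}=2cs\,\frac{ds}{dw},
\]
we find $\lambda\leq|p|^j/|2c|$. On the other hand, let $r_0<1$ be given by $r_0^2=|p|^{j+2}/|c|$. Over $\{|s|\leq r_0\}$ the torsor is split by $\exp(cs^2/p^j)$, so $W$ has a section $w=\sigma(s)$ there. As $|\sigma|\leq1$, we have $|\sigma'(0)|\leq1/r_0$, that is, $\lambda\geq r_0$. The two estimates together give $|p|^j\geq|4p^2c|$, contrary to our assumption.

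Thus $\overline W$ carries a non-trivial $\bZ/\ell$-torsor. It is trivial on the disc $B'$, because $\ell\neq p$. Since $W\cap B'$ is connected, it cannot be trivial on $W$ as well. Doing this for every component, we get an interior torsor on $W_{c,j}$ over $C$.

Finally, restrict this torsor to the preimage of a large closed disc, and choose a trivialisation over the preimage of a closed annulus at the boundary of that disc. These data are given by finite \'etale algebras over affinoid algebras, so they descend to a finite extension $K'$ of $K(c)$. We extend the descended torsor trivially to all of $W_{c,j}$.
\end{proof}

\subsection{Critical families}

Let $X$ be a smooth proper geometrically connected curve over $K$, and let $\iota\colon X\to A$ be a morphism to an abelian variety.

\begin{defi}\label{def:critical}
Let $R\subseteq K^+$ be the ring of integers of an extension of $\bQ_p$ of finite degree $d$. A {\bf critical family of rank $d$} consists of a closed unit disc in $X$, with a coordinate $z$ defined over $K$, and of elements $\chi^x\in L(A)$ for $x\in R$. Writing $\iota^*\omega_{\chi^x}=h_x(z)\,dz$, we require that
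\begin{enumerate}[(i)]
\item $h_x(x)=0$ for all $x\in R$,
\item the function $x\mapsto h_x'(x)$ on $R$ is continuous and does not vanish at $0$.
\end{enumerate}
\end{defi}

We may always shrink the disc, by passing to the coordinate $z/p^b$ and keeping only the points of $p^bR$.

\begin{prop}\label{prop:many}
Given a critical family of rank $d$, there are integers $a,j\geq1$ and a finite extension $K'/K$ with the following property. Let $m\geq\max(a,j)$ and $n=2m+j$. Let $K_n$ be a finite extension of $K'(\mu_{p^n})$ over which $A[p^n]$ and the fibres $[p^n]^{-1}(\iota(x))$, $x\in R$, are split. Let $Y$ be a connected component of $X_{K_n}\times_{A,[p^n]}A$. Then the $p^{d(m-a)}$ discs
\[
 B_x=\{|z-x|<|p|^m\},\qquad x\text{ running through representatives of }p^aR/p^mR,
\]
are pairwise disjoint and active for $Y$.
\end{prop}

\begin{proof}
Disjointness is clear. Shrink the disc so that $\iota$ maps it into a polydisc as in Lemma~\ref{lem:HT}(a). Over $C$, the class $\iota^*\chi^x_n$ is then represented on the disc by $\exp(F_x)$, where $F_x$ is the primitive of $h_x$ vanishing at $x$, and $|F_x|\leq|p|^2$. By (i),
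\[
 F_x=c_x(z-x)^2+(z-x)^3G_x,\qquad c_x=h'_x(x)/2,\qquad |c_x|,\,|G_x|\leq|p|^2 .
\]
Choose $j$ with $|p|^j<|4p^2c_0|$. Choose $c$ algebraic over $K$ with $|c-c_0|\leq|p|^{j+2}$, so that $|c|=|c_0|$. By (ii) there is an $a$ such that $|c_x-c|\leq|p|^{j+2}$ for all $x\in p^aR$. Let $K'$ be as in Lemma~\ref{lem:model}.

Let $x\in p^aR$, and identify $B_x$ with $B$ by means of $s=(z-x)/p^m$. Since $m\geq j$, on $B_x$ we have
\[
 |F_x-p^{2m}cs^2|=|p^{2m}(c_x-c)s^2+p^{3m}s^3G_x|\leq|p|^{n+2}.
\]
So over $C$ the restriction of $\iota^*\chi^x_n$ to $B_x$ is the Kummer class of $\exp(cs^2)^{p^{2m}}$. Both $\mu_{p^n}$-torsors are defined over $K_n$, the first as a pushout of $X_{K_n}\times_{A,[p^n]}A$. Both are trivial at the point $x$. Their difference is geometrically trivial and trivial at a rational point, hence trivial over $K_n$.

Let $Y_0$ be a component of $Y|_{B_x}$. By what we have just seen, $\exp(cs^2)^{p^{2m}}$ has a $p^n$-th root on $Y_0$. Since $\mu_{p^n}\subseteq K_n$, the function $\exp(cs^2)$ has a $p^j$-th root there. This gives a map $Y_0\to W_{c,j}$ over $B$, along which we pull back the torsor of Lemma~\ref{lem:model}. The pullback is trivial away from the preimage of a closed disc. After base change from $K_n$ to $C$, each component of $Y_0$ has $p$-power degree over $B$, and hence over a component of $W_{c,j}$. Pullback along a finite \'etale map of degree prime to $\ell$ is injective on $H^1(-,\bZ/\ell)$. Thus the torsor is non-trivial on $Y_0$, and $B_x$ is active.
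\end{proof}

\section{Hyperbolic curves}

It remains to construct critical families. In \S\ref{ss:geom} and \S\ref{ss:arith}, we let $X$ be a smooth proper geometrically connected curve of genus $g\geq2$ over $K$.

\subsection{Algebraically closed base fields}\label{ss:geom}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\iota\colon X\to A=\Jac(X)$ be an Abel--Jacobi map, so that $Y_n=X\times_{A,[p^n]}A$. By Lemma~\ref{lem:HT}(b), there are $\chi,\psi\in L(A)$ such that $\iota^*\omega_\chi$ and $\iota^*\omega_\psi$ are linearly independent. Their ratio $\varphi=\iota^*\omega_\chi/\iota^*\omega_\psi$ is a non-constant rational function on $X$. Choose $t\in\bZ_p$ which is neither a critical value of $\varphi$ nor the value of $\varphi$ at a zero of $\iota^*\omega_\psi$. For large $b$, the function $z=(\varphi-t)/p^b$ is a coordinate on a closed unit disc around a point of $\varphi^{-1}(t)$. For $x\in\bZ_p$ set $\chi^x=\chi-(t+p^bx)\psi$. Then
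\[
 \iota^*\omega_{\chi^x}=p^b(z-x)\,\iota^*\omega_\psi ,
\]
so this is a critical family of rank one.

For $n=2m+j$ with $m$ large, Proposition~\ref{prop:many} gives $p^{m-a}$ disjoint discs which are active for $Y_n$. The group $\Gal(Y_n/X)$ is abelian of order $p^{2gn}$. The cover $Z$ of Proposition~\ref{prop:criterion} is dominated by $Z_n$, so Lemma~\ref{lem:weight} yields
\[
 \crk(\Delta_{Z_n})\ \geq\ \frac{p^{m-a}}{(2gn+1)^2}.
\]
The numbers $\crk(\Delta_{Z_n})$ are positive and non-decreasing in $n$. The bound for all $n$ follows.
\end{proof}

\subsection{Local base fields}\label{ss:arith}

Now let $K$ be finite over $\bQ_p$, with residue field $\kappa$. The points used in \S\ref{ss:geom} need not be algebraic over $K$, and the Galois group might permute the corresponding discs with few orbits. We therefore pass to a cover of $X$ on which all rational points of a disc are zeros of Hodge--Tate differentials.

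\begin{lem}\label{lem:ordinary}
After replacing $K$ by a finite extension and $X$ by a geometrically connected finite \'etale cover, we can arrange that $[K:\bQ_p]\geq5$, that $X(K)\neq\varnothing$, and that the following exist: a morphism $\iota\colon X\to A$ to an abelian variety such that $\iota^*$ is injective on global $1$-forms, Galois-stable saturated submodules $T_1\subseteq T_2\subseteq T_pA$, and a non-zero polynomial $Q$ over $\bQ_p$, such that
\begin{enumerate}[(a)]
\item $T_1(-1)$, $T_2/T_1$, and $T_pA/T_2$ are unramified,
\item $Q(\phi)$ annihilates $\Hom(T_1,\bZ_p(1))$, where $\phi$ is the Frobenius of $K$,
\item $\dim A>[K:\bQ_p]\cdot\deg Q$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:C}, some group $\Delta_Z$ for $X_C$ is infinite. So after passing to a cover and a finite extension, $X$ has a semistable model whose geometric special fibre has a dual graph containing a loop.

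We use Raynaud's theorem \cite[Th\'eor\`eme 4.3.1]{Ray82}: a smooth proper curve of genus at least two over $\overline\kappa$ has, for every sufficiently large prime $q$, a connected \'etale $\bZ/q$-cover whose Prym variety is ordinary. Fix a large prime $q$. On each component of the normalised geometric special fibre we choose a $\bZ/q$-torsor: one as in Raynaud's theorem in genus at least two, a connected one in genus one, and the trivial one in genus zero. We glue them at the nodes to a connected torsor, which is possible because of the loop. It lifts to an \'etale cover of the model, with generic fibre $X'\to X$. Enlarge $K$ so that $X'$ is defined over $K$ and has a rational point, all components and all branches at the nodes of both special fibres are rational, and $[K:\bQ_p]\geq5$. From now on $K$ is fixed. Let $J$ and $J'$ be the Jacobians of the normalised special fibres of $X$ and $X'$. By construction, the cokernel of $J\to J'$ is ordinary.

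For $N$ prime to $q$, a connected cyclic covering of degree $N$ of the dual graph defines an \'etale cover of the special fibre, and hence a cover $X_N\to X$ over $K$. It is split over every $K$-point. So $X'_N=X'\times_XX_N$ has a rational point, and it is geometrically connected since $N$ is prime to $q$. Let $A$ be the cokernel of $\Jac(X_N)\to\Jac(X'_N)$, and let $\iota\colon X'_N\to A$ be induced by an Abel--Jacobi map. Then $\iota^*$ is injective on global $1$-forms, and $\dim A=(q-1)N(g-1)$.

The reduction of $\Jac(X'_N)$ is an extension of $(J')^N$ by a split torus, and that of $\Jac(X_N)$ is an extension of $J^N$ by a split torus. Hence $A$ has semi-abelian reduction with ordinary abelian part. Let $T_2\subseteq T_pA$ be the Tate module of the $p$-divisible group of its Raynaud extension, and let $T_1$ be that of the connected part. The quotients $T_pA/T_2$ and $T_2/T_1$ are unramified \cite[Exp.~IX]{SGA7}. By ordinarity the connected part is of multiplicative type, so (a) holds, and $\Hom(T_1,\bZ_p(1))$ is the group of characters of the formal group of the reduction of $A$ over $\overline\kappa$.

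Up to isogeny, this character group is contained in the corresponding one for $\Jac(X'_N)$. Let $Q_0$ be the characteristic polynomial of $\phi$ on the group of characters of the formal group of $J'$. Since the torus is split, (b) holds for $Q(t)=(t-1)Q_0(t)$. This polynomial does not depend on $N$, so (c) holds for large $N$. We replace $X$ by $X'_N$.
\end{proof}

\begin{lem}\label{lem:rational}
In the situation of Lemma~\ref{lem:ordinary}, there is a critical family with $R=K^+$.
\end{lem}

\begin{proof}
Choose a closed unit disc in $X$ with a coordinate $z$ defined over $K$, and write $\iota^*\omega_\chi=h_\chi(z)\,dz$. For $x\in K^+$, the map $L(A)\to C$, $\chi\mapsto h_\chi(x)$, is Galois-equivariant. Let $I$ be the inertia group, and let $\breve K$ be the completed maximal unramified extension of $K$. By Tate \cite[\S3.3]{Tat67}, we have $C^I=\breve K$ and $C(-1)^I=0$.

As an $I$-module, $\Hom(T_pA/T_1,\bZ_p(1))$ is a successive extension of copies of $\bZ_p(1)$. So our map kills this submodule and factors through $\Hom(T_1,\bZ_p(1))$. By (a) and (b) of Lemma~\ref{lem:ordinary}, it takes values in
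\[
 \mathcal V=\{b\in\breve K: Q(\phi)b=0\},
\]
which is a $K$-vector space of dimension at most $\deg Q$. Taking limits of difference quotients, we see that the Taylor coefficients of $h_\chi$ lie in $\mathcal V$ as well.

Let $\mathcal H$ be the $\bQ_p$-span of the functions $h_\chi$. It has finite dimension, and $\dim_{\bQ_p}\mathcal H\geq\dim A>\dim_{\bQ_p}\mathcal V$ by Lemma~\ref{lem:HT}(b) and Lemma~\ref{lem:ordinary}(c). The evaluation maps $\mathcal H\to\mathcal V$, $h\mapsto h(x)$, depend $\bQ_p$-analytically on $x\in K^+$. On the open set where their rank is maximal, their kernels form a non-zero $\bQ_p$-analytic vector bundle. A local section of it is an analytic map $x\mapsto h_x\in\mathcal H$ with $h_x(x)=0$.

Suppose that $h'_x(x)=0$ for all local sections and all $x$. Let $\partial$ denote the derivative with respect to $x$ in the direction $1\in K$. Differentiating $h_x(x)=0$ shows that $\partial h$ is again a local section. If $h^{(i)}_x(x)=0$ for all local sections, then differentiating gives
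\[
 h_x^{(i+1)}(x)=-(\partial h)^{(i)}_x(x)=0 .
\]
By induction, every $h_x$ vanishes to infinite order at $x$, and so the bundle is zero. This is a contradiction.

Hence some local section satisfies $h'_x(x)\neq0$ at some point. After translating and rescaling $z$, this point is $0$ and the section is defined on all of $K^+$. After multiplying the section by a power of $p$, each $h_x$ is of the form $h_\chi$ with $\chi\in L(A)$. We let $\chi^x$ be any such $\chi$.
\end{proof}

\begin{thm}\label{thm:arith}
If $K$ is a finite extension of $\bQ_p$, then $\crk(X)=\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:permanence}(a), we may assume that we are in the situation of Lemma~\ref{lem:ordinary}. By Lemma~\ref{lem:rational} there is a critical family of rank $d=[K:\bQ_p]\geq5$. Let $a$, $j$, and $K'$ be as in Proposition~\ref{prop:many}, and let $n=2m+j$ with $m$ large. The implied constants below do not depend on $m$.

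Let $K_n^0$ be the smallest extension of $K'(\mu_{p^n})$ whose absolute Galois group acts trivially on the three modules of Lemma~\ref{lem:ordinary}(a) modulo $p^n$. An invertible matrix over $\bZ_p$ has order $O(p^n)$ modulo $p^n$. Applying this to Frobenius, we get
\[
 [K_n^0:K]=O(p^{2n})=O(p^{4m}).
\]
Choose topological generators $b_1,\dots,b_e$ of $A(K)$. Let $K_n$ be the splitting field over $K_n^0$ of $A[p^n]$ and of the fibres $[p^n]^{-1}(b_i)$. The $b_i$ generate $A(K)/p^nA(K)$, so $K_n$ splits the fibre over every point of $A(K)$. Let $Y$ be a connected component of $X_{K_n}\times_{A,[p^n]}A$.

The \'etale fundamental group of $X_{K_n^0}$ acts on the fibres $[p^n]^{-1}(b_i)$ and on the fibre of $X\times_{A,[p^n]}A$ over the base point. These are $e+1$ torsors under $A[p^n]$, and the action is by affine transformations with a common linear part. Its kernel corresponds to $Y$. So $Y\to X_{K_n^0}$ is Galois, and its group $H$ acts faithfully and linearly on $A[p^n]\oplus(\bZ/p^n)^{e+1}$. By the choice of $K^0_n$, this action is trivial on the four graded pieces of the filtration
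\[
 0\ \subseteq\ T_1/p^n\ \subseteq\ T_2/p^n\ \subseteq\ A[p^n]\ \subseteq\ A[p^n]\oplus(\bZ/p^n)^{e+1}.
\]
Hence $H$ is a $p$-group of order $p^{O(m)}$ and of nilpotency class at most three. By Lemma~\ref{lem:weight}, it has a weight $u$ with $u(1)=O(m^6)$.

Propositions~\ref{prop:many} and~\ref{prop:criterion} and Lemma~\ref{lem:permanence}(a) now give
\[
 p^{d(m-a)}\ \leq\ (u(1)+1)\crk(X_{K_n^0})\ \leq\ O(m^6p^{4m})\cdot\crk(X).
\]
Since $d\geq5$ and $m$ is arbitrarily large, $\crk(X)$ is infinite.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorems~\ref{thm:C} and~\ref{thm:arith}, proper curves of genus at least two have infinite coarse rank. A hyperbolic curve in characteristic zero has a finite \'etale cover whose smooth compactification has genus at least two. Both parts of Lemma~\ref{lem:permanence} therefore show that $\crk(X)=\infty$ for every hyperbolic curve, and then for every $X$ as in (b).

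Suppose that $r$ subgroups, each of them cyclic or compact, generate a dense subgroup of $\pitemp(X)$. Their images in a discrete quotient $\Delta_Z$ are cyclic or finite, and they generate it. So $\crk(X)\leq r$. This proves (b), as well as the ``only if'' part of (a).

Finally, let $X$ be a curve which is not hyperbolic. Then $X_C$ is $\bP^1$, $\bA^1$, $\mathbb G_m$, or an elliptic curve, and $\pitemp(X_C)$ is one of $1$, $\widehat\bZ$, $\widehat\bZ^2$, and $\bZ\times\widehat\bZ$ (see \cite[III, \S2.3]{And03a}). If $K$ is finite over $\bQ_p$, then $\pitemp(X)$ is an extension of $\Gal(\overline K/K)$ by this group \cite[III, \S2.1]{And03a}, and $\Gal(\overline K/K)$ is topologically finitely generated \cite[Theorem~7.4.1]{NSW08}. In all cases $\pitemp(X)$ is topologically finitely generated.
\end{proof}

\end{document}
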